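\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\im}{\sqrt{-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Uniqueness of cscS metrics]{A short proof of the uniqueness of constant scalar curvature Sasakian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only smooth metrics, that a constant scalar curvature Sasakian metric is unique up to automorphisms of the transverse holomorphic structure. After a weight is inserted in the $\eps$-geodesic equation, two integrations by parts show that the $K$-energy is almost convex along its solutions. Moving one endpoint then produces the required holomorphic vector field.
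\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M,g)$ of dimension $2n+1\geq 3$ is called Sasakian when the metric $dr^2+r^2g$ on the cone $C(M)=M\times\mathbb{R}^+$ is K\"ahler. The orbits of its Reeb field $\xi$ form a transversely K\"ahler foliation, so the basic questions on canonical K\"ahler metrics can be asked for $M$ as well. Here we consider the uniqueness of constant scalar curvature Sasakian (cscS) metrics.

For Sasakian-Einstein metrics, uniqueness is due to Cho, Futaki and Ono \cite{CFO} on toric manifolds and to Nitta and Sekiya \cite{NS} in general. Guan and Zhang \cite{GZ} carried Chen's theory of geodesics \cite{Chen} over to Sasakian manifolds, and settled the cscS case when the basic first Chern class is negative or zero. Jin and Zhang \cite{JZ} removed this restriction, and van Coevering \cite{vC} also treated extremal metrics.

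The last two papers follow the K\"ahler proof of Berman and Berndtsson \cite{BB} (see \cite{BB2,Yao} for recent accounts), which has two parts. First, the $K$-energy is extended to potentials with bounded Laplacian and shown to be convex and continuous along weak geodesics, using the plurisubharmonic variation of Bergman kernels. Second, as in Bando and Mabuchi \cite{BM}, an auxiliary strictly convex functional is minimized on the orbits of the automorphism group and used to perturb the equation. Other proofs of the two parts were given by Chen, Li and P\u{a}un \cite{CLP} and by Chen, P\u{a}un and Zeng \cite{CPZ}. They still require weak geodesics and the minimization on orbits.

We replace both parts by short arguments on smooth paths. Two Sasakian structures are \emph{compatible} if they share the Reeb field, the transverse holomorphic structure and the complex structure $J$ of the cone. Let $G_0$ be the identity component of the group of biholomorphisms of $C(M)$ that commute with the flow of $\xi-\im J\xi$. It acts on $M=C(M)/\mathbb{R}^+$. The result we prove is the main theorem of \cite{JZ}.

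\begin{thm}\label{main}
Let $(M,\xi,\eta,\Phi,g)$ be a compact Sasakian manifold, and let $(\xi,\eta_1,\Phi_1,g_1)$ and $(\xi,\eta_2,\Phi_2,g_2)$ be cscS structures compatible with it. There are $\iota\in G_0$ and a basic function $\varphi_\iota$ such that $d\eta_2=\iota^*d\eta_1=d\eta_1+d_Bd_B^c\varphi_\iota$ and
\begin{equation}\label{relations}
\begin{split}
\eta_2&=\iota^*\eta_1=\eta_1+d_B^c\varphi_\iota,\\
\Phi_2&=\Phi_1-\xi\otimes d_B^c\varphi_\iota\circ\Phi,\\
g_2&=\tfrac12 d\eta_2\circ(Id\otimes\Phi_2)+\eta_2\otimes\eta_2.
\end{split}
\end{equation}
\end{thm}

The proof rests on two observations. The first is that the Ricci term, which forces a sign condition in \cite{Chen,GZ}, can be absorbed if the right-hand side of the $\eps$-geodesic equation is multiplied by $e^{-A\psi}$, where $\psi$ is a fixed smooth path that is $C^0$-close to the solution. The second is that, if one endpoint is moved in an arbitrary direction, the resulting almost convexity forces the limiting initial velocity into the kernel of the Lichnerowicz operator. This velocity defines a holomorphic vector field, whose time-one map is $\iota$.

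We quote two analytic results, both of which are also used in \cite{JZ}. They are the smooth solvability of the \emph{nondegenerate} Dirichlet problem \cite{GZ} and the Hodge decomposition for transversely elliptic operators \cite{EK}. We need no Laplacian estimate uniform in $\eps$, no weak geodesics, no Bergman kernels or pluripotential theory, and no properness on orbits.

Several ideas come from earlier work. Applying the second variation formula of Mabuchi \cite{Mab} along $\eps$-geodesics is Chen's method \cite{Chen}. A weight of the same type as ours is used to truncate the entropy in \cite{BB}, and it is shown in \cite{CLP} that the truncated functional is almost convex along the usual $\eps$-geodesics; see also \cite{Li2}. We put the weight into the equation instead, and control the error by the classical ground state argument for Hardy inequalities. Endpoints are also perturbed in \cite{BB}, in particular directions found by solving a linear equation. The almost conserved quantity \eqref{pairing} is a relative of the invariants in \cite{FM,Bern}. In the K\"ahler case, Li \cite{Li1} showed by other means that a weak geodesic between nondegenerate minimizers of the $K$-energy comes from a holomorphic vector field.

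Section \ref{s2} fixes notation and states the quoted results. Section \ref{s3} contains the almost convexity, and Theorem \ref{main} is proved in Section \ref{s4}.

\section{Preliminaries on Sasakian Geometry}\label{s2}

General references for this section are \cite{BG,BGS,FOW}. Let $C_B^\infty$ be the space of smooth complex functions on $M$ that are basic, i.e. annihilated by $\xi$. We regard them also as functions on $C(M)$. Put $d^c=\frac{\im}{2}(\bar\partial-\partial)$, with a subscript $B$ for the basic operators, and
\[
\omega=d\eta,\qquad \omega_\varphi=\omega+\im\partial_B\bar\partial_B\varphi,\qquad
\cH=\{\varphi\in C_B^\infty \text{ real}:\ \omega_\varphi>0\}.
\]
The structures compatible with $g$ are exactly
\begin{equation}\label{deform}
\begin{gathered}
\eta_\varphi=\eta+d_B^c\varphi,\qquad \Phi_\varphi=\Phi-\xi\otimes d_B^c\varphi\circ\Phi,\\
g_\varphi=\tfrac12d\eta_\varphi\circ(Id\otimes\Phi_\varphi)+\eta_\varphi\otimes\eta_\varphi,
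\end{gathered}
\end{equation}
with $\varphi\in\cH$ (see also \cite[Section 1]{GZ}). On the cone, this deformation replaces $r$ by $r_\varphi=re^{\varphi/2}$, and $\eta_\varphi=d^c\log r_\varphi^2$.

Choose local holomorphic coordinates $(z^1,\dots,z^n,w)$ on $C(M)$ in which the global holomorphic field $\frac12(r\partial_r-\im\xi)$ is $\partial_w$. Basic functions then depend only on $z$, and
\[
\log r^2=w+\bar w+p(z),\qquad \omega_\varphi=\im g_{i\bar j}\,dz^i\wedge d\bar z^j,\qquad g_{i\bar j}=(p+\varphi)_{i\bar j}.
\]
Unless stated otherwise, metric quantities refer to $\omega_\varphi$. We write $\Delta f=g^{i\bar j}f_{i\bar j}$, and $|\partial f|^2=g^{i\bar j}f_if_{\bar j}$ for real $f$. The transverse Ricci form $\Ric(\omega_\varphi)$ has coefficients $R_{i\bar j}=-(\log\det(g_{k\bar l}))_{i\bar j}$ and trace $S=S_\varphi$. Set
\[
d\mu=\eta\wedge\omega^n,\qquad d\mu_\varphi=\eta\wedge\omega_\varphi^n.
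\]
Since $\int_M\eta\wedge d\alpha=0$ for every basic $(2n-1)$-form $\alpha$, integration by parts against $d\mu_\varphi$ works as on a compact K\"ahler manifold. In particular the $d\mu_\varphi$-average $\bar S$ of $S_\varphi$ does not depend on $\varphi$. The metric $g_\varphi$ is cscS if and only if $S_\varphi=\bar S$.

Let $\fD f=\bar\partial_B(g^{i\bar j}f_{\bar j}\partial_i)$, and let $L=L_\varphi=\fD^*\fD$ be the Lichnerowicz operator on $C_B^\infty$, so that $\ker L=\ker\fD$. The standard K\"ahler formulas \cite[Chapter 4]{Sz} are local, and they give
\begin{equation}\label{lich}
\begin{split}
Lf&=\Delta^2f+R^{i\bar j}f_{i\bar j}+g^{i\bar j}S_if_{\bar j},\\
\frac{d}{ds}\Big|_{s=0}S_{\varphi+sv}&=-\Delta^2v-R^{i\bar j}v_{i\bar j}.
\end{split}
\end{equation}
Hence at a cscS metric $L$ is a real operator, $\ker L$ is closed under complex conjugation, and the linearization of $S$ is $-L$. As $L$ is self-adjoint and transversely elliptic, the theory of El Kacimi-Alaoui \cite{EK} gives the $L^2(d\mu_\varphi)$-orthogonal decomposition
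\begin{equation}\label{hodge}
C_B^\infty=\ker L\oplus L(C_B^\infty),\qquad \dim\ker L<\infty.
\end{equation}

Let $\mathfrak g$ be the space of holomorphic vector fields on $C(M)$ that commute with $\partial_w$. Locally they have the form $Z=Z^i(z)\partial_i+Z^w(z)\partial_w$. For $Z\in\mathfrak g$ and $\varphi\in\cH$, define the basic function
\[
\theta^Z_\varphi=Z(\log r_\varphi^2)=\theta^Z_0+Z\varphi.
\]

\begin{lem}\label{fields}
We have $Z^i=g^{i\bar j}(\theta_\varphi^Z)_{\bar j}$ and $\ker L_\varphi=\{\theta^Z_\varphi:Z\in\mathfrak g\}$. For $Z\in\mathfrak g$, the real vector fields $\Real Z$ and $\Imag Z$ generate one-parameter subgroups of $G_0$.
\end{lem}

\begin{proof}
Applying $\partial_{\bar j}$ to $\theta^Z_\varphi=Z^w+Z^i(p+\varphi)_i$ gives the first formula, and therefore $\fD\theta^Z_\varphi=0$. Conversely, let $\fD\theta=0$. There is a unique $(1,0)$-field $Z$ on $C(M)$ with $Z^i=g^{i\bar j}\theta_{\bar j}$ and $Z(\log r_\varphi^2)=\theta$. The $Z^i$ are holomorphic functions of $z$, and so is $Z^w=\theta-Z^i(p+\varphi)_i$, because its $\partial_{\bar j}$-derivative is $\theta_{\bar j}-g_{i\bar j}Z^i=0$. Thus $Z\in\mathfrak g$. Finally, $\Real Z$ and $\Imag Z$ are real holomorphic and commute with $\xi$ and $r\partial_r$. They are complete because $M$ is compact and $Z(\log r)$ is bounded.
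\end{proof}

By a \emph{path} we mean a smooth function $\varphi$ on $M\times[0,1]$ with $\varphi_t=\varphi(\cdot,t)\in\cH$ for every $t$. Dots denote $t$-derivatives, and we set
\[
\rho=\rho_\varphi=\ddot\varphi-|\partial\dot\varphi|^2,\qquad Q(\varphi)=\rho_\varphi\,\frac{d\mu_\varphi}{d\mu}.
\]
The transverse $K$-energy $\cM$ will enter only through its derivative
\[
\frac{d}{dt}\cM(\varphi_t)=m(t):=\int_M\dot\varphi\,(\bar S-S)\,d\mu_\varphi.
\]

\begin{lem}\label{variation}
Along any path, and for any $Z,W\in\mathfrak g$,
\begin{gather}
m'(t)=\int_M|\fD\dot\varphi|^2\,d\mu_\varphi+\int_M\rho\,(\bar S-S)\,d\mu_\varphi,\label{second}\\
\frac{d}{dt}\int_M(\dot\varphi-\theta^Z_\varphi)\,\theta^W_\varphi\,d\mu_\varphi=\int_M\theta^W_\varphi\,Q(\varphi)\,d\mu.\label{pairing}
\end{gather}
\end{lem}

\begin{proof}
Consider the derivation $Df=\dot f-g^{i\bar j}\dot\varphi_if_{\bar j}$ on time-dependent basic functions. The derivative of $d\mu_\varphi$ is $\Delta\dot\varphi\,d\mu_\varphi$, so integration by parts gives
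\[
\frac{d}{dt}\int_Mf\,d\mu_\varphi=\int_MDf\,d\mu_\varphi.
\]
Now $D\dot\varphi=\rho$ by definition, $DS=-\overline{L\dot\varphi}$ by \eqref{lich}, and $D\theta^Z_\varphi=Z\dot\varphi-Z^i\dot\varphi_i=0$ by Lemma \ref{fields}. Both formulas follow from the Leibniz rule.
\end{proof}

The existence result we need is the following.

\begin{thm}[Guan--Zhang \cite{GZ}]\label{exist}
Let $a_0,a_1\in\cH$, and let $f$ be a smooth positive function on $M\times[0,1]$ with $\xi f=0$. There is a unique path $\varphi$ from $a_0$ to $a_1$ with $Q(\varphi)=f$.
\end{thm}

This is the existence and uniqueness statement in \cite[Theorems 1 and 2]{GZ}, numbered as in the arXiv version. The equation is written there on $M\times[1,\frac32]\subset C(M)$, with $t=2(r-1)$. By the computation in the proof of Proposition 2 of that paper, the right-hand side in that form is $r^2f$.

\section{Almost convexity of the $K$-energy along smooth paths}\label{s3}

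Fix $u_0,u_1\in\cH$. We first use the maximum principle to compare approximate geodesics whose endpoints are close to $u_0$ and $u_1$.

\begin{defn}
A path $\varphi$ is \emph{$\delta$-admissible} if
\[
0<Q(\varphi)\leq\delta^{n+1}\qquad\text{and}\qquad \|\varphi_k-u_k\|_{C^2}\leq\delta\quad(k=0,1).
\]
\end{defn}

Such a path is also $\delta'$-admissible for every $\delta'\geq\delta$. We denote by $\varphi^\eps$ the path from $u_0$ to $u_1$ with $Q(\varphi^\eps)=\eps$. It is $\delta$-admissible when $\eps\leq\delta^{n+1}$.

\begin{lem}\label{stable}
The velocities $\dot\varphi^\eps_0$ and $\dot\varphi^\eps_1$ converge uniformly, as $\eps\to0$, to functions $h_0$ and $h_1$. There are constants $c,C>0$ such that, for $0<\delta\leq c$, any two $\delta$-admissible paths $\varphi,\tilde\varphi$ satisfy
\[
|\varphi-\tilde\varphi|\leq C\delta,\qquad |\dot\varphi_k-h_k|\leq C\delta\quad(k=0,1).
\]
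\end{lem}

\begin{proof}
In local coordinates $Q(\varphi)=\det H(\varphi)/\det(p_{i\bar j})$, where
\[
H(\varphi)=\begin{pmatrix}(p+\varphi)_{i\bar j}&\dot\varphi_i\\ \dot\varphi_{\bar j}&\ddot\varphi\end{pmatrix}
\]
is the complex Hessian of $p+\varphi$ in the variables $(z,\tau)$, with $t=\tau+\bar\tau$. For a path, $H(\varphi)>0$ is equivalent to $Q(\varphi)>0$.

Choose $c>0$ so small that $\omega_{a}\geq c\,\omega$ for every real basic function $a$ within $C^2$-distance $3c$ of $u_0$ or $u_1$. There is a constant $B$ such that, whenever $\|a_k-u_k\|_{C^2}\leq 3c$ for $k=0,1$, the path
\[
\chi=(1-t)a_0+ta_1-Bt(1-t)
\]
satisfies $Q(\chi)>c^{n+1}$. Indeed, $\omega_\chi\geq c\,\omega$ and $\rho_\chi=2B-|\partial(a_1-a_0)|^2_{\omega_\chi}$, and the last term is bounded independently of $a_0$, $a_1$ and $B$.

Let $\ell=(1-t)\varphi_0+t\varphi_1$, and define $\tilde\ell$ from $\tilde\varphi$ in the same way. Put $\lambda=\delta/c\leq1$ and take $a_k=\varphi_k+(\tilde\varphi_k-\varphi_k)/\lambda$, which is within $3c$ of $u_k$. The path $\zeta=(1-\lambda)\varphi+\lambda\chi$ has the same endpoints as $\tilde\varphi$. It satisfies $H(\zeta)\geq\lambda H(\chi)>0$, so
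\[
Q(\zeta)>(\lambda c)^{n+1}\geq Q(\tilde\varphi).
\]
At a maximum point of $\zeta-\tilde\varphi$ with $0<t<1$ we would have $0<H(\zeta)\leq H(\tilde\varphi)$, contradicting this inequality. Hence $\tilde\varphi\geq\zeta$. Also $\varphi\leq\ell$, because $\ddot\varphi>0$. Therefore
\[
\tilde\varphi-\tilde\ell\geq\zeta-\tilde\ell=(1-\lambda)(\varphi-\ell)-\lambda Bt(1-t)\geq\varphi-\ell-\lambda Bt(1-t).
\]
Exchanging the two paths, we obtain
\[
|(\tilde\varphi-\tilde\ell)-(\varphi-\ell)|\leq\lambda Bt(1-t).
\]
With $C=4+B/c$, this gives $|\varphi-\tilde\varphi|\leq C\delta$. Dividing by $t$ or $1-t$ and passing to the endpoint, it also gives $|\dot\varphi_k-\dot{\tilde\varphi}_k|\leq C\delta$. In particular $\dot\varphi^\eps_k$ is uniformly Cauchy as $\eps\to0$. To finish, take $\tilde\varphi=\varphi^\eps$ and let $\eps\to0$.
\end{proof}

Fix $A>0$ with $\Ric(\omega)\leq A\omega$. The next estimate takes the place of convexity along weak geodesics.

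\begin{thm}\label{convex}
Let $\eps>0$, and let $\varphi$ and $\psi$ be paths such that
\[
Q(\varphi)=\eps e^{-A\psi},\qquad A|\varphi-\psi|\leq\tfrac12.
\]
Then
\[
\frac{d^2}{dt^2}\cM(\varphi_t)=m'(t)\geq\eps\,(\bar S-eAn)\int_Me^{-A\psi_t}\,d\mu.
\]
\end{thm}

\begin{proof}
Fix $t$. All integrals in this proof are over $M$ with respect to $d\mu_\varphi$. The equation reads $\rho\,\omega_\varphi^n=\eps e^{-A\psi}\omega^n$, so $\rho>0$ and
\[
\Ric(\omega_\varphi)=\Ric(\omega)+\im\partial_B\bar\partial_B(A\psi+\log\rho)\leq A\omega_\psi+\im\partial_B\bar\partial_B\log\rho.
\]
Put $T=A\tr_{\omega_\varphi}\omega_\psi>0$. Taking the trace gives $S\leq T+\Delta\log\rho$, and hence
\begin{equation}\label{first}
\int\rho S\leq\int\rho T-\int\frac{|\partial\rho|^2}{\rho}.
\end{equation}
The function $b=A(\psi-\varphi)+\frac12$ satisfies $0\leq b\leq1$ and $\Delta b=T-An$. Integrating by parts and completing the square,
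\[
\int\rho e^b(T-An)=-\int e^b\Big(\rho|\partial b|^2+\Real(g^{i\bar j}\rho_ib_{\bar j})\Big)\leq\frac14\int e^b\,\frac{|\partial\rho|^2}{\rho}.
\]
Since $T>0$ and $1\leq e^b\leq e$, it follows that
\begin{equation}\label{hardy}
\int\rho T\leq eAn\int\rho+\frac e4\int\frac{|\partial\rho|^2}{\rho}.
\end{equation}
As $e<4$, adding \eqref{first} and \eqref{hardy} yields $\int\rho S\leq eAn\int\rho$. Insert this in \eqref{second} and use $\rho\,d\mu_\varphi=\eps e^{-A\psi}d\mu$.
\end{proof}

\section{Uniqueness of cscS metrics up to automorphisms}\label{s4}

From now on $u_0$ and $u_1$ are potentials of cscS metrics, and $h_0,h_1$ are the real functions given by Lemma \ref{stable}.

\begin{prop}\label{kernel}
For $k=0,1$, the function $h_k$ is smooth and $L_{u_k}h_k=0$.
\end{prop}

\begin{proof}
By reversing time, it is enough to treat $k=0$. Fix $0<\delta\leq c$ with $AC\delta\leq\frac12$, and fix a $\delta$-admissible path $\psi$. Let $v\in C_B^\infty$ be real, with $\|v\|_{C^2}\leq1$. For $0<|s|\leq\delta$, Theorem \ref{exist} provides a path $\varphi$ from $u_0+sv$ to $u_1$ with
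\[
Q(\varphi)=\eps e^{-A\psi},\qquad\text{where}\quad \eps=|s|^{n+1}\min_{M\times[0,1]}e^{A\psi}.
\]
This path is $|s|$-admissible, and so $\delta$-admissible. By Lemma \ref{stable},
\[
A|\varphi-\psi|\leq\tfrac12,\qquad |\dot\varphi_0-h_0|\leq C|s|.
\]
Thus Theorem \ref{convex} applies. Since $n\geq1$ and $\psi$ is fixed, it gives $m(0)\leq m(1)+C's^2$ with $C'$ independent of $s$. Here $m(1)=0$, because $u_1$ is cscS. Because $u_0$ is cscS, we have $\bar S-S_{u_0+sv}=sL_{u_0}v+O(s^2)$ uniformly on $M$. Therefore
\[
s\int_Mh_0\,L_{u_0}v\,d\mu_{u_0}+O(s^2)=m(0)\leq C's^2.
\]
Letting $s\to0$ from both sides shows that the integral vanishes. By linearity, $h_0$ is orthogonal to $L_{u_0}(C_B^\infty)$.

Let $h$ be the orthogonal projection of $h_0$ to $\ker L_{u_0}$. By \eqref{hodge}, $h_0-h$ is orthogonal to all of $C_B^\infty$. It is also a uniform limit of elements of $C_B^\infty$, so $h_0=h$.
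\end{proof}

By Lemma \ref{fields}, each of $h_0$ and $h_1$ defines an element of $\mathfrak g$. These two fields are the same.

\begin{prop}\label{same}
There is $Z\in\mathfrak g$ with $\theta^Z_{u_0}=h_0$ and $\theta^Z_{u_1}=h_1$.
\end{prop}

\begin{proof}
Choose $Z\in\mathfrak g$ with $\theta^Z_{u_0}=h_0$, and put $f=h_1-\theta^Z_{u_1}\in\ker L_{u_1}$. Since $u_1$ is cscS, $\bar f$ also lies in $\ker L_{u_1}$, so $\bar f=\theta^W_{u_1}$ for some $W\in\mathfrak g$. Along $\varphi=\varphi^\eps$, consider
\[
P(t)=\int_M(\dot\varphi-\theta^Z_\varphi)\,\theta^W_\varphi\,d\mu_\varphi.
\]
As $\eps\to0$, Lemma \ref{stable} gives $P(0)\to0$ and $P(1)\to\int_M|f|^2d\mu_{u_1}$. On the other hand, \eqref{pairing} and integration by parts for the fixed metric $\omega$ give
\[
P'(t)=\eps\int_M(\theta_0^W+W\varphi)\,d\mu=\eps\int_M(\theta_0^W-\varphi\,\Delta_\omega\theta^W_0)\,d\mu.
\]
This is $O(\eps)$, because the paths $\varphi^\eps$ are uniformly bounded by Lemma \ref{stable}. Hence $f=0$.
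\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\xi,\eta_1,\Phi_1,g_1)$ as the reference structure, with radial function $r$. The second structure is then given by \eqref{deform} for some potential $u\in\cH$. Set $u_0=0$ and $u_1=u$, and let $Z$ be the field of Proposition \ref{same}.

Both $Z(\log r^2)=h_0$ and $Zu=h_1-h_0$ are real. So the flow of $\Imag Z$, which lies in $G_0$, preserves $r$ and $u$. It therefore preserves the reference structure and the Dirichlet problem that defines $\varphi=\varphi^\eps$. By uniqueness in Theorem \ref{exist}, $(\Imag Z)\varphi=0$. Hence $\theta:=\theta^Z_\varphi=h_0+Z\varphi$ is real for every $t$. With $V=\Real Z$, Lemma \ref{fields} now gives
\[
V(\log r_\varphi^2)=\theta,\qquad \dot\theta=V\dot\varphi=g^{i\bar j}\dot\varphi_i\theta_{\bar j},\qquad V\theta=|\partial\theta|^2.
\]

Let $\gamma$ be any integral curve of $-V$ in $C(M)$, and put $F(t)=\log r_{\varphi_t}^2(\gamma(t))$. Evaluating the right-hand sides at $(\gamma(t),t)$, we find
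\begin{align*}
F'&=\dot\varphi-\theta,\\
F''&=\ddot\varphi-2g^{i\bar j}\dot\varphi_i\theta_{\bar j}+|\partial\theta|^2=\rho+|\partial(\dot\varphi-\theta)|^2>0.
\end{align*}
So $F'(0)\leq F(1)-F(0)\leq F'(1)$, that is,
\[
(\dot\varphi^\eps_0-h_0)(\gamma(0))\leq\log r_u^2(\gamma(1))-\log r^2(\gamma(0))\leq(\dot\varphi^\eps_1-h_1)(\gamma(1)).
\]
The middle term does not depend on $\eps$, and the outer terms tend to zero as $\eps\to0$. Hence $r_u(\gamma(1))=r(\gamma(0))$ for every $\gamma$. This means that $r_u=r\circ\iota$, where $\iota=\exp(V)\in G_0$. Since $\iota$ is holomorphic,
\[
\eta_2=d^c\log r_u^2=\iota^*(d^c\log r^2)=\iota^*\eta_1.
\]
With $\varphi_\iota=u$, we get $d\eta_2=\iota^*d\eta_1=d\eta_1+d_Bd_B^c\varphi_\iota$. The remaining relations in \eqref{relations} are those of \eqref{deform}. Here $d_B^cu\circ\Phi_1=d_B^cu\circ\Phi$, because $\Phi_1-\Phi$ takes values in $\mathbb{R}\xi$ and $d_B^cu$ is basic.
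\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{BB} R. J. Berman and B. Berndtsson, \emph{Convexity of the $K$-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{BB2} R. J. Berman and B. Berndtsson, \emph{Convexity of the $K$-energy and uniqueness of extremal metrics -- an expository introduction}, arXiv:2511.03544.

\bibitem{Bern} B. Berndtsson, \emph{Probability measures related to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{BGS} C. P. Boyer, K. Galicki and S. R. Simanca, \emph{Canonical Sasakian metrics}, Comm. Math. Phys. 279 (2008), 705--733.

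\bibitem{Chen} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.

\bibitem{CLP} X. X. Chen, L. Li and M. P\u{a}un, \emph{Approximation of weak geodesics and subharmonicity of Mabuchi energy}, arXiv:1409.7896.

\bibitem{CPZ} X. X. Chen, M. P\u{a}un and Y. Zeng, \emph{On deformation of extremal metrics}, arXiv:1506.01290.

\bibitem{CFO} K. Cho, A. Futaki and H. Ono, \emph{Uniqueness and examples of compact toric Sasaki-Einstein metrics}, Comm. Math. Phys. 277 (2008), 439--458.

\bibitem{EK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106.

\bibitem{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995), 199--210.

\bibitem{FOW} A. Futaki, H. Ono and G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009), 585--635.

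\bibitem{GZ} P. Guan and X. Zhang, \emph{Regularity of the geodesic equation in the space of Sasakian metrics}, Adv. Math. 230 (2012), 321--371; arXiv:0906.5591.

\bibitem{JZ} X. Jin and X. Zhang, \emph{Uniqueness of constant scalar curvature Sasakian metrics}, arXiv:1509.06522.

\bibitem{Li1} L. Li, \emph{Strict convexity of the Mabuchi functional for energy minimizers}, arXiv:1711.09717.

\bibitem{Li2} L. Li, \emph{Approximation of weak geodesics and subharmonicity of Mabuchi energy, II: $\eps$-geodesics}, arXiv:2102.05277.

\bibitem{Mab} T. Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds I}, Osaka J. Math. 24 (1987), 227--252.

\bibitem{NS} Y. Nitta and K. Sekiya, \emph{Uniqueness of Sasaki-Einstein metrics}, Tohoku Math. J. 64 (2012), 453--468.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

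\bibitem{vC} C. van Coevering, \emph{Monge-Amp\`ere operators, energy functionals, and uniqueness of Sasaki-extremal metrics}, arXiv:1511.09167.

\bibitem{Yao} Q. Yao, \emph{Uniqueness of scalar-flat ALE K\"ahler metrics}, arXiv:2611.03736.

\end{thebibliography}

\end{document}
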